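\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\lv}{\mathfrak l}
\newcommand{\p}{\mathfrak p}
\newcommand{\rr}{\mathbf r}
\newcommand{\qq}{\mathsf q}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\ad}{\mathrm{ad}}
\newtheorem{result}{Result}

\title{Hopf-algebraic doubly $\kappa$-deformed Yang models, their classification and Born self-duality from the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The doubly $\kappa$-deformed Yang model is a five-parameter quantum phase space with primitive coproducts. Lukierski and Pacho\l{} proposed to replace it by a quantum group with a quantum Lorentz sector, and also to extend it to $\hat o(1,3+2N)$. We classify these quantum groups for all values of the five parameters, including degenerate metrics. Except when the algebra is of canonical Heisenberg type, the classical $r$-matrix is the sum of a Lorentz part, an abelian twist term and one phase space term $\xi X_\mu\wedge Q^\mu$. Born self-duality therefore follows without being postulated. We list the real solutions, quantize each as an explicit Hopf $*$-algebra, and show that the same equations govern the classification to all orders in the deformation parameter. Unlike the Snyder model, the Yang model admits non-triangular quantum Lorentz groups. For Kaluza--Klein extensions of any signature we determine when this happens. For $\hat o(1,3+m)$ it happens exactly when $m=2N$, and then the Yang--Baxter equation supplies the Born map and reduces the internal symmetry from $O(2N)$ to $U(N)$.
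\end{abstract}

\tableofcontents

\section{Introduction}

Gravity limits the precision with which an event can be localized. For this reason one expects quantum gravity to require noncommutative (NC) space-time coordinates at Planckian distances \cite{DFR}. The oldest relativistic example is the Snyder model \cite{Snyder}, built on the de Sitter algebra $\hat o(1,4)$. Yang \cite{Yang} used $\hat o(1,5)$ to make the fourmomenta noncommutative as well. His phase space is self-dual under the Born map \cite{Born}
\begin{equation}\label{born}
\hat x_\mu\to\hat q_\mu,\qquad \hat q_\mu\to-\hat x_\mu .
\end{equation}

In \cite{LP,PLB} this construction was extended to the doubly $\kappa$-deformed Yang model, whose phase space relations are
\begin{align}
[\hat x_\mu,\hat x_\nu]&=i\hbar\Big(\frac{\hat M_{\mu\nu}}{M^2}+\alpha_\mu\hat x_\nu-\alpha_\nu\hat x_\mu\Big),\qquad
[\hat q_\mu,\hat q_\nu]=i\hbar\Big(\frac{\hat M_{\mu\nu}}{R^2}+\beta_\mu\hat q_\nu-\beta_\nu\hat q_\mu\Big),\nonumber\\
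[\hat x_\mu,\hat q_\nu]&=i\hbar\Big(\eta_{\mu\nu}\hat r+\beta_\mu\hat x_\nu-\alpha_\nu\hat q_\mu+\frac{\rho}{MR}\hat M_{\mu\nu}\Big),
\qquad \alpha_\mu=\frac{a_\mu}{\kappa},\quad\beta_\mu=\tilde\kappa b_\mu .\label{model}
\end{align}
Here $\eta=\mathrm{diag}(-1,1,1,1)$ and $a_\mu,b_\mu$ are constant fourvectors. Realizations, star products, contractions and other signatures were studied in \cite{MMM,Towards,MMM26}.

Born self-duality is an input of this construction. Moreover, $\kappa$ and $\tilde\kappa$ can be removed by a linear change of generators, and the coproducts are undeformed. In the Outlook of \cite{LP} (see also \cite{PLB}) two further steps were proposed:
\begin{itemize}
\item[i)] to pass to the Kaluza--Klein (KK) algebras $\hat o(1,3+2N)$, which describe $N$ copies of the phase space;
\item[ii)] to introduce nonprimitive coproducts for which $\hat o(1,3)$, or $\hat o(1,3)\oplus\hat o(2)$, gives a Hopf subalgebra.
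\end{itemize}

The closest earlier result on ii) is due to Ballesteros, Gutierrez-Sagredo and Herranz \cite{BGH}. They found all classical $r$-matrices of the $D=4$ (A)dS and Poincar\'e algebras with a Lorentz sub-bialgebra, which settles the Snyder case at first order. These $r$-matrices are triangular and contain only Lorentz generators. For the larger algebras some examples are known, since the Drinfeld--Jimbo algebra $U_q(so(n+2))$ contains $U_q(so(n))$, as used for $q$-conformal algebras \cite{LNS,MajidConf,Aschieri}. We are not aware of a classification for the Yang model. Here we solve problem ii) for the whole family \eqref{model} and combine it with i).

In Sect.~2 we put the models in a normal form. In Sect.~3 we find all their Lie bialgebra structures compatible with the Lorentz sector (Result 1), and in Sect.~4 we list the real solutions (Result 2). Sect.~5 treats the KK extensions (Result 3). In Sect.~6 we construct the Hopf $*$-algebras (Result 4), and in Sect.~7 we extend the classification to all orders (Result 5). Sect.~8 contains final remarks.

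The list of Lorentz $r$-matrices, as well as the basic Hopf algebras and twists used in Sect.~6, are known and are credited where they appear. What is new is the determination of the combinations which give Yang models, with the proof that there are no others.

\section{Doubly $\kappa$-deformed Yang models and their KK extensions for arbitrary values of the parameters}

We divide all generators by $i\hbar$ and drop the hats. Let $\g$ be the real Lie algebra
\begin{equation}\label{LL}
[L_{AB},L_{CD}]=g_{AC}L_{BD}-g_{AD}L_{BC}+g_{BD}L_{AC}-g_{BC}L_{AD},
\end{equation}
where $A=(\mu,i)$, $i=4,\dots,3+m$, and $g_{AB}$ is any symmetric matrix with $g_{\mu\nu}=\eta_{\mu\nu}$. The model \eqref{model} is the case $m=2$, with $x_\mu=L_{\mu4}$, $q_\mu=L_{\mu5}$, $r=L_{45}$ and
\begin{equation}
g_{\mu4}=\alpha_\mu,\quad g_{\mu5}=\beta_\mu,\quad g_{44}=M^{-2},\quad g_{55}=R^{-2},\quad g_{45}=\rho/(MR).
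\end{equation}
With this scaling the limits $M,R\to\infty$ studied in \cite{Towards} are included.

Let $e_A$ be the basis vectors and $V=\mathrm{span}(e_\mu)$. The vectors $f_i=e_i-g_{i\mu}\eta^{\mu\nu}e_\nu$ span the orthogonal complement $W$ of $V$, which carries the internal metric $G_{ij}=g(f_i,f_j)$. We write $L(v,w)=v^Aw^BL_{AB}$, and $Y_\mu(w)=L(e_\mu,w)$ for $w\in W$. Then
\begin{equation}
\g=\h\oplus\kk\oplus\p,\qquad \h=\mathrm{span}\,L_{\mu\nu},\quad \kk=\mathrm{span}\,L(f_i,f_j),\quad \p=\mathrm{span}\,Y_\mu(f_i).
\end{equation}
The internal algebra $\kk$ commutes with the Lorentz algebra $\h$, and the phase space sector is $\p\cong V\otimes W$. We put $\lv=\h\oplus\kk$.

For $m=2$ we denote $X_\mu=Y_\mu(f_4)$, $Q_\mu=Y_\mu(f_5)$ and $I=L(f_4,f_5)$. Explicitly,
\begin{gather}
X_\mu=x_\mu-L_{\mu\nu}\alpha^\nu,\qquad Q_\mu=q_\mu-L_{\mu\nu}\beta^\nu,\qquad
I=r+\beta\cdot x-\alpha\cdot q+\alpha^\mu\beta^\nu L_{\mu\nu},\label{XQI}\\
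G=\begin{pmatrix}M^{-2}-\alpha^2&\frac{\rho}{MR}-\alpha\cdot\beta\\[2pt] \frac{\rho}{MR}-\alpha\cdot\beta&R^{-2}-\beta^2\end{pmatrix},\qquad d=\det G .
\end{gather}
Let $\omega$ be the skew form on $W$ with $\omega(f_4,f_5)=1$. Apart from Lorentz covariance, the relations are
\begin{equation}\label{YY}
[Y_\mu(u),Y_\nu(w)]=G(u,w)L_{\mu\nu}+\eta_{\mu\nu}\,\omega(u,w)I,\qquad [I,Y_\mu(w)]=Y_\mu(jw),
\end{equation}
where $jw=G(f_4,w)f_5-G(f_5,w)f_4$. One has $\mathrm{tr}\,j=0$ and $j^2=-d$, and $j=0$ only if $G=0$.

The algebras \eqref{YY} are those of \cite{KL,CO}, and there are six of them:
\begin{center}
\begin{tabular}{c|cccccc}
signature of $G$&$(+,+)$&$(+,-)$&$(-,-)$&$(+,0)$&$(-,0)$&$(0,0)$\\\hline
$\g$&$\hat o(1,5)$&$\hat o(2,4)$&$\hat o(3,3)$&$i\hat o(1,4)$&$i\hat o(2,3)$&$\h\ltimes$ Heisenberg
\end{tabular}
\end{center}
For space-like $a_\mu$ and $b_\mu$ all six occur at finite values of the five parameters, so we treat them all.

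The generalized Born map of \cite{LP} is the change of basis $(e_4,e_5)\to(e_5,-e_4)$.\footnote{It supplements \eqref{born} by $M\leftrightarrow R$ and $(\alpha,\beta)\to(\beta,-\alpha)$. The last relation in \eqref{model} also requires $\rho\to-\rho$.} It acts on $W$ with determinant one. Hence it leaves unchanged $L_{\mu\nu}$, $I$, $d$ and the $\lv$-invariant bivector
\begin{equation}\label{Pi}
\Pi=X_\mu\wedge Q^\mu=x_\mu\wedge q^\mu+\frac{a^\mu}{\kappa}L_{\mu\nu}\wedge q^\nu-\tilde\kappa\,b^\mu L_{\mu\nu}\wedge x^\nu+\frac{\tilde\kappa}{\kappa}a^\mu b^\lambda L_{\mu\nu}\wedge L_\lambda{}^\nu .
\end{equation}
The second and third terms have the form of the $\kappa$-Poincar\'e $r$-matrix and of its Born dual.

\section{All Lie bialgebra structures of doubly $\kappa$-deformed Yang models with a quantum Lorentz sector}

A deformed coproduct with real formal parameter $z$ satisfies $\Delta-\Delta^{\rm op}=iz\delta+O(z^2)$ on generators. The cocommutator $\delta:\g\to\Lambda^2\g$ is a 1-cocycle obeying the co-Jacobi identity. We use $y\wedge y'=y\otimes y'-y'\otimes y$ and the Schouten bracket
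\begin{equation}\label{sch}
[y_1\wedge y_2,y_3\wedge y_4]=[y_1,y_3]\wedge y_2\wedge y_4-[y_1,y_4]\wedge y_2\wedge y_3-[y_2,y_3]\wedge y_1\wedge y_4+[y_2,y_4]\wedge y_1\wedge y_3 .
\end{equation}
The coboundary $\partial\rr(y)=\ad_y\rr$ is a cocommutator if and only if $[\rr,\rr]$ is $\g$-invariant \cite{CP}.

We call a cocommutator \emph{admissible} if
\begin{equation}\label{adm}
\delta(\h)\subset\Lambda^2\lv .
\end{equation}
This holds whenever some subalgebra between $\h$ and $\lv$ is a sub-bialgebra, so it covers both versions of problem ii). We put $\Omega_\h=\frac13L_\mu{}^\nu\wedge L_\nu{}^\lambda\wedge L_\lambda{}^\mu$.

\begin{result}
Let $m=2$. The admissible cocommutators are exactly
\begin{align}
\delta&=\partial(\rr_L+I\wedge Z+\xi\,\Pi)&&\text{if }G\ne0,\label{main}\\
\delta&=\partial(\rr_L+I\wedge Z)+\delta_C&&\text{if }G=0.\label{main0}
\end{align}
Here $\xi$ is a scalar, $C$ is any endomorphism of $W$, $\delta_C(\lv)=0$ and $\delta_C(Y_\mu(w))=I\wedge Y_\mu(Cw)$. The elements $\rr_L\in\Lambda^2\h$ and $Z\in\h$ satisfy
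\begin{equation}\label{cond}
[\rr_L,\rr_L]=\xi^2d\;\Omega_\h,\qquad \ad_Z\rr_L=0,
\end{equation}
where the right hand side is zero for $G=0$. The data are uniquely determined by $\delta$. In all cases $\lv$ is a sub-bialgebra and $\delta(I)=0$, while $\h$ is a sub-bialgebra if and only if $Z=0$.
\end{result}

The proof has three steps. Since $\g$ need not be semisimple, we do not assume that $\delta$ is a coboundary. The reduction in the first step is the one used by Zakrzewski for the Poincar\'e algebra \cite{ZakP}.

\smallskip
\emph{i) Reduction to a Lorentz-covariant cocycle.}
By \eqref{adm} and the Whitehead lemma, $\delta|_\h=\partial\rr_0|_\h$ for some $\rr_0=\rr_L+I\wedge Z\in\Lambda^2\lv$. This element is unique, because $\Lambda^2\lv$ contains no Lorentz scalar. The cocycle $\delta'=\delta-\partial\rr_0$ vanishes on $\h$, and therefore commutes with the action of $\h$.

The vector representation occurs twice in $\h\otimes V$. It does not occur in $\Lambda^2\lv$ or $\Lambda^2\p$, which contain only tensors of even rank. Hence
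\begin{equation}\label{ansatz}
\delta'(Y_\mu(w))=L_{\mu\nu}\wedge Y^\nu(Aw)+\tfrac12\epsilon_{\mu\nu\lambda\sigma}L^{\lambda\sigma}\wedge Y^\nu(\tilde Aw)+I\wedge Y_\mu(Cw)
\end{equation}
with $A,\tilde A,C\in\mathrm{End}\,W$. For comparison, \eqref{YY} gives
\begin{equation}\label{dPi}
\partial\Pi(Y_\mu(w))=L_{\mu\nu}\wedge Y^\nu(jw)-I\wedge Y_\mu(w).
\end{equation}

\emph{ii) The cocycle condition.}
Since $[Y_1(w),Y_2(w)]\in\h$, we must have
\[
\ad_{Y_1(w)}\delta'(Y_2(w))-\ad_{Y_2(w)}\delta'(Y_1(w))=0 .
\]
The $\Lambda^2\p$ component of this equation is
\begin{multline*}
Y_2(w)\wedge Y_1(Aw)+Y_2(Aw)\wedge Y_1(w)+Y_2(Cw)\wedge Y_1(jw)+Y_2(jw)\wedge Y_1(Cw)\\
+2\epsilon_{1\lambda2\sigma}Y^\sigma(w)\wedge Y^\lambda(\tilde Aw)=0 .
\end{multline*}
The last term contains only the indices $0$ and $3$, so it vanishes separately. In the symmetric algebra of $W$ we obtain
\begin{equation}\label{sym}
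w\cdot\tilde Aw=0,\qquad w\cdot Aw+Cw\cdot jw=0\qquad\text{for all }w\in W .
\end{equation}
The first equation gives $\tilde A=0$.

Let $G\neq0$. Then $j$ is nonzero and traceless, so a generic $w$ is not an eigenvector of $j$. By \eqref{sym}, $w$ divides $Cw\cdot jw$, and unique factorization gives $Cw\propto w$. Thus $C=-\xi$ is a scalar and $A=\xi j$. By \eqref{dPi}, the cocycle $\delta'-\xi\partial\Pi$ vanishes on $\h$ and $\p$. These generate $\g$, so $\delta'=\xi\partial\Pi$.

Let $G=0$. Then $j=0$ and \eqref{sym} gives $A=0$. Now $I$ is central and $[\p,\p]$ is spanned by $I$. For a pair of elements of $\p$, the terms $\ad_y\delta'(y')$ in the cocycle condition are therefore multiples of $I\wedge I=0$. This shows that $\delta'(I)=0$, and also that $\delta_C$ is a cocycle for every $C$.

\smallskip
\emph{iii) The co-Jacobi identity.}
We first observe that $\Lambda^3\lv$ contains no nonzero $\g$-invariant. Indeed, if $\varphi\in\Lambda^3\lv$ is annihilated by $\ad_\p$, then its contraction with any two-form is an element of $\lv$ commuting with $\p$. Such elements are multiples of $I$, so $\varphi=0$.

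From \eqref{YY} and \eqref{sch} one finds
\begin{equation}\label{PiPi}
[\Pi,\Pi]=L_{\mu\nu}\wedge\big(G_{55}X^\mu\wedge X^\nu-2G_{45}X^\mu\wedge Q^\nu+G_{44}Q^\mu\wedge Q^\nu\big)+2I\wedge\Pi .
\end{equation}
For $d\neq0$ we have the invariant $\Omega_\g=\frac13L_A{}^B\wedge L_B{}^C\wedge L_C{}^A$. In the basis $(e_\mu,f_i)$ it equals
\begin{equation}
\Omega_\g=\Omega_\h+(G^{-1})^{ik}L_{\mu\nu}\wedge Y^\mu(f_i)\wedge Y^\nu(f_k)+\frac2d\,I\wedge\Pi .
\end{equation}
Hence $\Theta=[\Pi,\Pi]+d\,\Omega_\h$ equals $d\,\Omega_\g$. The invariance of $\Theta$ is a polynomial identity in $G_{ik}$, so it holds for $d=0$ as well.

Put $\rr=\rr_0+\xi\Pi$. The bivector $\Pi$ is $\lv$-invariant, so $[\rr_0,\Pi]=0$ and
\begin{equation}\label{rrTheta}
[\rr,\rr]-\xi^2\Theta=[\rr_0,\rr_0]-\xi^2d\,\Omega_\h\in\Lambda^3\lv .
\end{equation}
Thus $[\rr,\rr]$ is invariant exactly when \eqref{rrTheta} vanishes. Its components in $\Lambda^3\h$ and in $I\wedge\Lambda^2\h$ give the two conditions \eqref{cond}.

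For $G=0$, extend $\delta_C$ to an odd derivation $D_C$ of $\Lambda\g$. Then $D_C^2=0$, again because $I\wedge I=0$. The cross term in the co-Jacobi identity for $\delta_C+\partial\rr_0$ is the bracket with $D_C\rr_0$, which vanishes. What remains is the invariance of $[\rr_0,\rr_0]$, that is $[\rr_0,\rr_0]=0$.

Finally, $\delta(I)=0$ and $\delta(y)=\ad_y\rr_L+I\wedge[y,Z]$ for $y\in\h$. This gives the last sentence of Result 1 and completes the proof.

\smallskip
We note three consequences for $G\neq0$.
\begin{enumerate}
\item Every admissible structure is self-dual under the generalized Born map, since this map preserves $\h$, $I$ and $\Pi$. The continuous Born transformations $\exp(\phi\,\ad_I)$ are automorphisms of the Lie bialgebra. For $G=0$, in contrast, self-duality holds only if $C$ commutes with the Born map.
\item For $d\ne0$ we have $[\rr,\rr]=\xi^2d\,\Omega_\g$. Here $\rr$ is determined by $\delta$, and $\Omega_\g$ by the Killing form. Hence
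\begin{equation}\label{t}
t^2=-\xi^2d=\xi^2\Big[\Big(\frac\rho{MR}-\frac{\tilde\kappa}{\kappa}a\cdot b\Big)^2-\Big(\frac1{M^2}-\frac{a^2}{\kappa^2}\Big)\Big(\frac1{R^2}-\tilde\kappa^2b^2\Big)\Big]
\end{equation}
cannot be altered by a change of generators.
\item By \eqref{dPi}, each of the two $\kappa$-Snyder subalgebras $\mathfrak b=\mathrm{span}(L_{\mu\nu},x_\mu)$ and $\mathfrak b=\mathrm{span}(L_{\mu\nu},q_\mu)$ is a coideal: $\delta(\mathfrak b)\subset\mathfrak b\wedge\g$. The terms containing $I$ show that it is a sub-bialgebra only for $Z=0$ and $\xi=0$.
\end{enumerate}

\section{The list of real solutions and non-triangular quantum Lorentz sectors}

We write $\h_{\mathbb C}=\mathfrak s\oplus\bar{\mathfrak s}$, where the bar is complex conjugation and $\mathfrak s=sl(2,\mathbb C)$ has the basis
\[
[H,E]=2E,\qquad[H,F]=-2F,\qquad[E,F]=H .
\]
The invariant form $\langle L_{AB},L_{CD}\rangle=g_{AC}g_{BD}-g_{AD}g_{BC}$ gives $\langle H,H\rangle=-2$ and $\langle E,F\rangle=-1$. In dual bases $\Omega_\h=\frac13\langle[y^a,y^b],y^c\rangle\,y_a\wedge y_b\wedge y_c$, and so
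\begin{equation}
\Omega_\h=-2(H\wedge E\wedge F+\bar H\wedge\bar E\wedge\bar F).
\end{equation}

\begin{result}
Up to Lorentz transformations, the solutions of \eqref{cond} are those in the following table. Here $\gamma,\zeta,s\in\mathbb R$, $c\in\mathbb C$, and $t$ is either square root of \eqref{t}.
\end{result}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|l}
type&$\xi^2d$&$\rr_L$&$Z$\\\hline
T0&$0$&$0$&arbitrary\\
T1&$0$&$i\gamma H\wedge\bar H,\quad\gamma\ne0$&$cH+\bar c\bar H$\\
T2&$0$&$i\zeta E\wedge\bar E,\quad\zeta\ne0$&$is(H-\bar H)+cE+\bar c\bar E$\\
T3&$0$&$H\wedge E+\bar H\wedge\bar E+i\zeta E\wedge\bar E$&$cE+\bar c\bar E$\\
T4&$0$&$(H+\bar H)\wedge(E+\bar E)$&$s(E+\bar E)$\\\hline
S&$\ne0$&$tE\wedge F+\bar t\,\bar E\wedge\bar F+i\gamma H\wedge\bar H$&$cH+\bar c\bar H$\\
D&$>0$&$t(E\wedge F-\bar E\wedge\bar F-\frac12H\wedge\bar H)+i\zeta E\wedge\bar E,\ \ \zeta\ne0$&$is(H-\bar H)$
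\end{tabular}
\end{center}

The Lorentz $r$-matrices were classified by Zakrzewski \cite{ZakL} (see also \cite{BLT}). The normalization and the sign of their Schouten brackets matter here, so we give a short derivation.

Take a basis $T_a$ of $\mathfrak s$ with $[T_a,T_b]=\epsilon_{abc}T_c$, and write
\[
\rr_L=\varrho+\bar\varrho+\mathcal N^{ab}T_a\wedge\bar T_b,\qquad \varrho=\tfrac12u_a\epsilon_{abc}T_b\wedge T_c,\qquad \mathcal N^\dagger=-\mathcal N .
\]
The $\Lambda^3\mathfrak s$ component of \eqref{cond} is $[\varrho,\varrho]=2t^2H\wedge E\wedge F$. Since $\Lambda^2\mathfrak s\cong\mathfrak s$, the element $\varrho$ is conjugate to $tE\wedge F$ if $t\ne0$, and to $H\wedge E$ or $0$ if $t=0$. In the first two cases $u$ is proportional to $H$ and to $E$, respectively. The $\Lambda^2\mathfrak s\otimes\bar{\mathfrak s}$ component is
\begin{equation}\label{cof}
\mathrm{cof}\,\mathcal N+u\times\mathcal N=0,
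\end{equation}
where cof is the matrix of cofactors and $u\times$ acts on columns. The other two components are the complex conjugates of these. Equation \eqref{cof} makes $\mathrm{cof}\,\mathcal N$ singular, so $\det\mathcal N=0$.

\smallskip
\emph{i) Rank at most one.} Here $\mathcal N=\pm i\,vv^\dagger$, and \eqref{cof} says that $u\times v=0$. This gives S and T3 for $u\ne0$, and T0, T1, T2 for $u=0$.

\smallskip
\emph{ii) Rank two.} Now $\mathrm{cof}\,\mathcal N$ has rank one, so $u$ is nonzero and lies in the image of $\mathcal N$. Let $u,v$ be a basis of this image, and let $n$ be the Hermitian $2\times2$ matrix of $-i\mathcal N$ in this basis. Equation \eqref{cof} becomes
\[
(\det n)\,u\times v=-i(n_{12}u+n_{22}v).
\]
The image is therefore a Borel subalgebra. We may take it to be $\mathrm{span}(H,E)$, with $\varrho=tE\wedge F$ or $\varrho=H\wedge E$. The mixed part of $\rr_L$ is then $H\wedge n_1+E\wedge n_2$, where
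\[
n_1=i(\gamma\bar H+\chi\bar E),\qquad n_2=i(\bar\chi\bar H+\zeta\bar E),\qquad [n_1,n_2]=-2(\gamma\zeta-|\chi|^2)\bar E\ne0 .
\]

For $\varrho=tE\wedge F$, equation \eqref{cof} reads $[n_1,n_2]+tn_2=0$. Hence $\chi=0$, $\zeta\ne0$ and $\gamma=it/2$. Thus $t$ must be imaginary, and we obtain type D.

For $\varrho=H\wedge E$ it reads $[n_1,n_2]=2n_1$, so $\gamma=0$ and $\chi=-i$. This is T4 plus the term $i\zeta E\wedge\bar E$, which is removed by the Lorentz transformations generated by $i(E-\bar E)$.

\smallskip
It remains to find $Z=y+\bar y$, $y\in\mathfrak s$. If $u\neq0$, invariance of $\varrho$ means $y\propto u$. The mixed part restricts the coefficient further only in T4 and D, as shown in the table. In T1 and T2 invariance means $[y,v]\in i\mathbb R\,v$. This proves Result 2.

Types T1--T4 correspond to the $r$-matrices found for the Snyder model in \cite{BGH}. Types S and D cannot occur there. Type S occurs for all three simple Yang algebras. Type D includes the Drinfeld double of $su(2)$, which is the classical limit of the Podle\'s--Woronowicz quantum Lorentz group \cite{PW}. It occurs for $\hat o(1,5)$ and $\hat o(3,3)$, but not for $\hat o(2,4)$.

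\section{Kaluza--Klein Yang models and the Born map derived from the Yang--Baxter equation}

Now let $m\geq1$ be arbitrary, and let $G$ be invertible, of any signature. The complexification of $\g$ is simple. Therefore every cocommutator is $\partial\rr$ for a unique $\rr$, and $[\rr,\rr]=-t^2\Omega_\g$ with $t^2\in\mathbb R$ \cite{CP}. The structure is triangular if $t=0$.

We identify $y\wedge y'$ with the skew operator $\langle y,\cdot\rangle y'-\langle y',\cdot\rangle y$. In terms of the operator $\R$ of $\rr$, the equation for $\rr$ takes the standard form
\begin{equation}\label{T}
\mathcal T(y,y'):=[\R y,\R y']-\R\big([\R y,y']+[y,\R y']\big)+t^2[y,y']=0 .
\end{equation}
The trilinear form $\langle\mathcal T(y,y'),y''\rangle$ is totally antisymmetric. As a check of the normalization, the operator of $tE\wedge F$ has eigenvalues $t,-t,0$ on $E,F,H$.

We regard $J\in\kk$ as a skew operator on $W$ and denote its centralizer in $\kk$ by $\kk_J$. Let $\rr_J$ be the bivector whose operator is
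\begin{equation}
\R_J=0\ \text{ on }\h,\qquad \R_J=\ad_J\ \text{ on }\p,\qquad \R_J=\tfrac12\ad_J\ \text{ on }\kk .
\end{equation}
For $m=2$ and $J=\xi I$ this is $\xi\Pi$.

\begin{result}
The admissible cocommutators are exactly $\partial(\rr_J+\rr')$, where
\begin{equation}\label{KK}
J^2=t^2\,\mathrm{id}_W,\qquad \rr'\in\Lambda^2(\h\oplus\kk_J),\qquad[\rr',\rr']=-t^2\Omega_\g-[\rr_J,\rr_J].
\end{equation}
They all satisfy $\delta(J)=0$. For $t\ne0$, the last condition says that $\rr'$ solves \eqref{T} on $\h\oplus\kk_J$. Non-triangular admissible structures exist if and only if $m=2N$ and one of the following holds:
\begin{itemize}
\item[a)] $G$ has signature $(2p,2N-2p)$, with $t^2<0$ and $\kk_J=u(p,N-p)$;
\item[b)] $G$ has signature $(N,N)$, with $t^2>0$ and $\kk_J=gl(N,\mathbb R)$.
\end{itemize}
\end{result}

\emph{i) The phase space sector.}
Condition \eqref{adm} says that the components of $\rr$ in $\lv\otimes\p$ and $\Lambda^2\p$ are Lorentz scalars. The first space contains no scalar. So $\R$ preserves $\lv$ and $\p$, and by Schur's lemma it acts on $\p=V\otimes W$ as $1\otimes J=\ad_J$, for some $J\in\kk$.

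For $v,v'\in V$ and $w,w'\in W$ we have
\[
[L(v,w),L(v',w')]=G(w,w')L(v,v')+\eta(v,v')L(w,w'),
\]
and therefore
\begin{multline}
\mathcal T\big(L(v,w),L(v',w')\big)=\big(G(Jw,Jw')+t^2G(w,w')\big)L(v,v')\\
+\eta(v,v')\big(L(Jw,Jw')+t^2L(w,w')-\R\,\ad_JL(w,w')\big).
\end{multline}
The choice $v=e_1$, $v'=e_2$ gives $J^2=t^2$. With this relation,
\[
L(Jw,Jw')+t^2L(w,w')=\tfrac12\ad_J^2L(w,w').
\]
The choice $v=v'=e_1$ then gives $\R=\frac12\ad_J$ on $[J,\kk]$.

Thus the skew operator $\R-\R_J$ vanishes on $\p\oplus[J,\kk]$. Its image lies in the orthogonal complement, which is $\h\oplus\kk_J$. Hence $\rr'=\rr-\rr_J$ belongs to $\Lambda^2(\h\oplus\kk_J)$.

The bivector $\rr_J$ is invariant under $\h\oplus\kk_J$, so $[\rr_J,\rr']=0$. This gives the last condition in \eqref{KK} and shows that \eqref{KK} is also sufficient. Since $J$ is central in $\h\oplus\kk_J$, we get $\delta(J)=0$.

\smallskip
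\emph{ii) The case $t\neq0$.}
Let $\mathfrak n_\pm$ be the sum of the eigenspaces of $\ad_J$ with eigenvalues $\pm t$ and $\pm2t$. Then
\[
\g_{\mathbb C}=\mathfrak n_-\oplus(\h\oplus\kk_J)_{\mathbb C}\oplus\mathfrak n_+,\qquad \R=\pm t\ \text{ on }\mathfrak n_\pm .
\]
For $y\in\mathfrak n_+$ one has $\mathcal T(y,y')=(t-\R)[y,(\R+t)y']$. This vanishes, because $(\R+t)y'$ has no component in $\mathfrak n_-$ and the bracket therefore lies in $\mathfrak n_+$. The same argument applies to $\mathfrak n_-$. Only the equation on $\h\oplus\kk_J$ remains.

If $t^2<0$, then $J/|t|$ is an orthogonal complex structure on $W$, which is case a). If $t^2>0$, the two eigenspaces of $J$ are complementary null subspaces, which is case b). Conversely, such a $J$ exists for these signatures. For $\rr'$ one can take the sum of type S and the standard $r$-matrix $t\sum_{\lambda>0}E_\lambda\wedge F_\lambda$ of $\kk_J$, which is real for the diagonal Cartan subalgebra. This proves Result 3.

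\smallskip
For $m=1$ we have $J=0$ and recover the (A)dS result of \cite{BGH}. For definite $G$, and in particular for $\hat o(1,3+m)$, the structures with $\delta(\h)\subset\Lambda^2\h$ can be listed completely:
\begin{itemize}
\item[(K1)] $\rr=\rr_L+\varpi$, where $\rr_L$ is of type T0--T4 and $\varpi\in\Lambda^2\mathfrak t$ for a maximal torus $\mathfrak t\subset\hat o(m)$;
\item[(K2)] $m=2N$ and $\rr=\rr_J+\rr_L+t\sum_{\lambda>0}E_\lambda\wedge F_\lambda+\varpi$, where $t^2<0$ and $\rr_L$ is of type S or D. The sum runs over the positive roots of $u(N)$ for a maximal torus $\mathfrak t$, and $\varpi\in\Lambda^2\mathfrak t$.
\end{itemize}
Indeed, the component of $\rr'$ in $\h\otimes\kk_J$ must now be a Lorentz scalar, so it vanishes and $\rr'=\rr_L+\rr_\kk$. The two summands satisfy separate equations, and $\rr_L$ is given by Result 2.

If $J=0$, then $\rr_\kk$ is triangular. Its support is a subalgebra of $\hat o(m)$, hence reductive, and carries a nondegenerate 2-cocycle. Such a cocycle does not pair the semisimple part with the centre, and on the semisimple part it is a degenerate coboundary. The support is therefore abelian, which gives (K1).

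If $J\ne0$, then $t^2<0$ and $\rr_\kk=\rr_{su}+J\wedge Z'$, with $Z'\in su(N)$ and $\ad_{Z'}\rr_{su}=0$. On a compact simple Lie algebra every solution of \eqref{T} equals $t\sum_{\lambda>0}E_\lambda\wedge F_\lambda$ plus a bivector of the torus, for a suitable maximal torus and ordering of the roots \cite{LS}. Applying the Lie bracket to $\ad_{Z'}\rr_{su}=0$ shows that $Z'$ commutes with the regular element $\sum_{\lambda>0}H_\lambda$. So $Z'$ lies in the torus, which gives (K2).

In (K2) we can choose an orthonormal basis of $W$ in which $J/|t|$ acts as
\begin{equation}
X_{\mu;k}\to Q_{\mu;k},\qquad Q_{\mu;k}\to-X_{\mu;k},\qquad k=1,\dots,N .
\end{equation}
This is the Born map. The even number of internal dimensions and the pairing of coordinates with momenta, which were assumed in \cite{LP}, thus follow from non-triangularity. Moreover, for $y\in\kk$ the $\Lambda^2\p$ component of $\delta(y)$ is the operator $\ad_{[y,J]}$ on $\p$. Hence $\h\oplus u(N)$ is the largest sub-bialgebra contained in $\h\oplus\hat o(2N)$.

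\section{Explicit Hopf $*$-algebras}

\begin{result}
Every structure of Results 1 and 2, and every structure (K1) or (K2), is quantized by a Hopf $*$-algebra obtained from one of the four algebras below by at most three explicit twists. For $m=2$ the generators of $\lv$ generate a Hopf $*$-subalgebra and $I$ is primitive. For $Z=0$, and in (K1) and (K2), the Lorentz generators generate a Hopf $*$-subalgebra.
\end{result}

Real generators are anti-Hermitian, that is $y^*=-\bar y$. We give products and coproducts, which determine the antipodes.

\subsection{Four basic algebras}

\emph{i) $G\ne0$ and $\xi=0$, or case (K1).} We take the undeformed algebra $U(\g_{\mathbb C})[[z]]$.

\smallskip
\emph{ii) $G=0$.} We keep $\lv$ primitive, write $Y_{\mu k}=Y_\mu(f_k)$, and put
\begin{equation}
\Delta Y_{\mu k}=Y_{\mu k}\otimes1+(e^{izIC})^l{}_k\otimes Y_{\mu l},\qquad
[X_\mu,Q_\nu]=\eta_{\mu\nu}\frac{e^{izI\,\mathrm{tr}\,C}-1}{iz\,\mathrm{tr}\,C},
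\end{equation}
with the other commutators unchanged. The algebra differs from the undeformed one only by a redefinition of the central generator. The coproduct respects the relations because $\det e^{izIC}=e^{izI\,\mathrm{tr}\,C}$, and its cocommutator is $\delta_C$. For scalar $C$ this is a relativistic version of the quantum Heisenberg algebra \cite{CGST}.

\smallskip
\emph{iii) $G$ of rank one.} A unimodular change of basis in $W$ gives $G=\mathrm{diag}(\sigma,0)$. Then $(Q_\mu,I)$ are the five translations, and $\Pi$ is the $r$-matrix of the $D=5$ $\kappa$-Poincar\'e algebra \cite{LR,MR,BP} deformed along $f_4$. With $\theta=iz\xi$ and $K=e^{-\theta I}$, this Hopf algebra has primitive $\lv$ and
\begin{gather}
\Delta Q_\mu=Q_\mu\otimes1+K\otimes Q_\mu,\qquad
\Delta X_\mu=X_\mu\otimes1+K\otimes X_\mu-\theta\sigma\,Q^\nu\otimes L_{\mu\nu},\\
[X_\mu,Q_\nu]=\eta_{\mu\nu}\Big(\frac{1-K^2}{2\theta}-\frac{\theta\sigma}2Q^2\Big)+\theta\sigma\,Q_\mu Q_\nu .
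\end{gather}
The other commutators are unchanged. By \eqref{dPi} the cocommutator is $\xi\partial\Pi$.

\smallskip
\emph{iv) $t\neq0$.} We choose as positive root vectors those in $\mathfrak n_+$, the positive root vectors of $\kk_J$, the element $E$, and either $\bar E$ (for real $t$) or $\bar F$ (for imaginary $t$). Since $\h\oplus\kk_J$ is a Levi subalgebra, $E,F,\bar E,\bar F$ are among the Chevalley generators. Comparing operators, we obtain
\begin{equation}\label{split}
\rr=t\sum_{\lambda>0}E_\lambda\wedge F_\lambda+\varpi_0+i\zeta E\wedge\bar E .
\end{equation}
The sum is over all positive roots of $\g_{\mathbb C}$, the bivector $\varpi_0$ is real and built from Cartan generators, and $\zeta=0$ in type S.

The first term of \eqref{split} is quantized by the Drinfeld--Jimbo algebra \cite{CP}, with
\begin{equation}\label{DJ}
\qq=e^{izt},\qquad[E_k,F_l]=\delta_{kl}\frac{\qq^{H_k}-\qq^{-H_k}}{\qq-\qq^{-1}},\qquad
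\Delta E_k=E_k\otimes\qq^{H_k/2}+\qq^{-H_k/2}\otimes E_k .
\end{equation}
The $F_k$ have the same coproduct, the $H_k$ are primitive, and the weight and $\qq$-Serre relations are the usual ones.

Complex conjugation sends the eigenvalue $t$ to $\bar t$. It therefore preserves the positive roots for real $t$ and reverses them for imaginary $t$. So the classical involution has the form
\begin{align*}
t\ \text{real}:&\quad E_k^*=c_kE_{k'},\quad F_k^*=c_k^{-1}F_{k'},\quad H_k^*=-H_{k'}&&(\bar\qq=\qq^{-1}),\\
t\ \text{imaginary}:&\quad E_k^*=c_kF_{k'},\quad F_k^*=c_k^{-1}E_{k'},\quad H_k^*=H_{k'}&&(\bar\qq=\qq),
\end{align*}
with constants $c_k$ and a diagram symmetry $k\mapsto k'$. In both cases $(\qq^{H_k})^*=\qq^{H_{k'}}$, and the Serre relations have real coefficients and are symmetric under reversal. The same formulae therefore define a Hopf $*$-structure on \eqref{DJ}.

\subsection{The twists}

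A twist $\F=1+f+O(z^2)$ satisfies $\F_{12}(\Delta\otimes1)\F=\F_{23}(1\otimes\Delta)\F$ and gives the coproduct $\F\Delta\F^{-1}$. If $f-f_{21}=-iz\varpi$, it adds $\partial\varpi$ to the cocommutator. A unitary twist preserves the $*$-structure. For a real bivector $\varpi$ built from commuting primitive elements we have the unitary Reshetikhin twist \cite{Resh}
\[
\F[\varpi]=\exp(-iz\varpi/2).
\]
The Lorentz twists used below are known; see \cite{KM,BLT} and the references there.

\smallskip
\emph{Types T0--T4.} In the algebras i)--iii) the subalgebra $\lv$ is undeformed, so its twists can be applied.

For T0--T2 we use $\F[\rr_L]$. The element $Z$ stays primitive because $\ad_Z\rr_L=0$, and we then apply $\F[I\wedge Z]$.

For T3 we begin with the unitary Jordanian twist
\begin{equation}\label{jord}
\exp\Big(\tfrac12H\otimes\ln(1-2izE)+\tfrac12\bar H\otimes\ln(1-2iz\bar E)\Big).
\end{equation}
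It makes $E'=\frac{i}{2z}\ln(1-2izE)$ and $\bar E'=\frac{i}{2z}\ln(1-2iz\bar E)=-E'^*$ primitive. We then apply $\F[i\zeta E\wedge\bar E+I\wedge Z]$ with $E,\bar E$ replaced by $E',\bar E'$. Type T4 is treated in the same way, with a single Jordanian factor for the pair $H+\bar H$, $E+\bar E$. In (K1) the term $I\wedge Z$ is replaced by $\varpi$.

\smallskip
\emph{Type S.} We apply $\F[\varpi_0]$ to the algebra iv).

\smallskip
\emph{Type D.} Here $\qq$ is real. We first apply $\F[-\frac t2H\wedge\bar H]$ to the algebra iv). With $k=\qq^{(H+\bar H)/2}$, $e=kE$ and $e'=k\bar E$, we obtain
\begin{equation}
\Delta e=e\otimes k^2+1\otimes e,\qquad\Delta e'=e'\otimes1+k^2\otimes e',\qquad[e,e']=0 .
\end{equation}
Next we apply
\begin{equation}\label{Fz}
\F_\zeta=\mathrm{Exp}(z\zeta\,e\otimes e'),\qquad \mathrm{Exp}(y)=\sum_{n\ge0}y^n\prod_{l=1}^n\frac{1-\qq^2}{1-\qq^{2l}} .
\end{equation}
To check the cocycle identity, put
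\[
y_1=z\zeta\,e\otimes e'\otimes1,\qquad y_2=z\zeta\,e\otimes k^2\otimes e',\qquad y_3=z\zeta\,1\otimes e\otimes e' .
\]
Then $y_2y_1=\qq^2y_1y_2$, $y_2y_3=\qq^2y_3y_2$ and $[y_1,y_3]=0$. The two sides of the identity are $\mathrm{Exp}(y_1)\mathrm{Exp}(y_2+y_3)$ and $\mathrm{Exp}(y_3)\mathrm{Exp}(y_1+y_2)$. By the $\qq$-binomial formula both equal $\mathrm{Exp}(y_1)\mathrm{Exp}(y_3)\mathrm{Exp}(y_2)$.

The twist \eqref{Fz} is not unitary, so we use a result of Majid \cite[Sect.~2.3]{MajidBook}. If $(S\otimes S)(\F^*)=\F_{21}$, then the twisted Hopf algebra is a Hopf $*$-algebra with the involution
\[
y\mapsto\mathcal Vy^*\mathcal V^{-1},\qquad\mathcal V=S^{-1}\big(\F^{(1)}S(\F^{(2)})\big).
\]
In our case $k^*=k^{-1}$, $S(E)=-\qq E$ and $S(\bar E)=-\qq^{-1}\bar E$. Hence $S(e^*)=\qq^{-1}e'$ and $S(e'^*)=\qq e$, and the condition holds for real $\zeta$.

The rest of $\varpi_0$ is built from $H-\bar H$ and internal Cartan generators. Their coproducts commute with $\F_\zeta$. They therefore remain primitive and commute with $\mathcal V$, and a last Reshetikhin twist adds this term.

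\smallskip
For $m=2$ all the twists lie in the tensor square of the Hopf subalgebra generated by $\lv$, in which $I$ is central. When $Z=0$, and in (K1) and (K2), each twist is a product of factors which either lie in the tensor square of the Lorentz Hopf subalgebra or commute with it. This proves Result 4.

\section{Classification to all orders in the deformation parameter}

A cocommutator fixes a coproduct only to first order, so one may ask whether new structures appear at higher orders. Let $\mathcal A=\mathbb C[[z]]$. By a \emph{quantum Yang model} we mean a quantized enveloping algebra $\mathcal U$ over $\mathcal A$ which reduces to $U(\g_{\mathbb C})$ modulo $z$, together with a quantized enveloping Hopf subalgebra $\mathcal U'$ which reduces to $U(\lv'_{\mathbb C})$, where $\h\subset\lv'\subset\lv$. Both the product and the coproduct may be deformed.

We use the theorem of Etingof and Kazhdan \cite[Theorem 2.1]{EK}. It states that their quantization functor is an equivalence between topologically free Lie bialgebras over $\mathcal A$ with $\delta\equiv0$ modulo $z$ and quantized enveloping algebras.

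\begin{result}
For $m=2$, the quantum Yang models are, up to isomorphism, exactly the Etingof--Kazhdan quantizations of the structures \eqref{main}--\eqref{cond} with coefficients in $\mathcal A$. Here $G$ is replaced by a series $G(z)$ with $G(0)=G$, the other data vanish at $z=0$, and $Z=0$ if $\lv'=\h$. Every such model contains a primitive element which reduces to $I$, and for $G\neq0$ it is self-dual under the generalized Born map.

For arbitrary $m$ and invertible $G$, every quantum Yang model quantizes a structure \eqref{KK} with coefficients in $\mathcal A$. This structure is triangular if $m$ is odd.
\end{result}

By the equivalence, $\mathcal U'\subset\mathcal U$ comes from an inclusion $\mathfrak a'\subset\mathfrak a$ of Lie bialgebras over $\mathcal A$, which reduces to $\lv'_{\mathbb C}\subset\g_{\mathbb C}$. Since $H^2(\h,\lv')=0$, the embedding of $\h$ lifts to $\mathfrak a'$. Finite-dimensional $\h$-modules have no nontrivial deformations. We may thus identify $\mathfrak a$ with $\g_{\mathbb C}[[z]]$ as an $\h$-module. The submodule $\mathfrak a'$ contains no Lorentz vector, so $\mathfrak a'\subset\lv_{\mathbb C}[[z]]$ and \eqref{adm} holds.

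It remains to identify the bracket of $\mathfrak a$. For invertible $G$, the vanishing of $H^2(\g,\g)$ and $H^1(\h,\g)$ allows us to take the undeformed bracket with the standard embedding of $\h$.

For $m=2$ and any $G$ we use the Jacobi identities (compare \cite{KL,CO}). After rescaling $I$, Lorentz covariance leaves the relations \eqref{YY}, with an unknown $j$, a symmetric form $G(z)$ and an extra term $\frac12G'(u,w)\epsilon_{\mu\nu\lambda\sigma}L^{\lambda\sigma}$, where $G'$ is symmetric. The Jacobi identity for $Y_1(w),Y_2(w),Y_3(w)$ gives $G'(w,w)w=0$, so $G'=0$. For $Y_1(u),Y_1(v),Y_2(w)$ it gives
\[
\omega(u,v)\,jw=G(u,w)v-G(v,w)u,
\]
which is the formula for $j$ in Sect.~2.

The proof of Result 1 and step i) of Sect.~5 now apply over $\mathcal A$. The statements about $\h$-modules hold order by order in $z$. The invariance of $\Theta$ is a polynomial identity. Equation \eqref{sym} can be solved over the field of fractions of $\mathcal A$, and $\xi=-C$ then lies in $\mathcal A$. Conversely, the functor turns each of these structures for $m=2$ into a quantum Yang model.

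By functoriality, the sub-bialgebra $\mathcal AI$, on which $\delta=0$, gives a primitive element, and the Born isomorphism lifts to the Hopf algebras. Finally, for odd $m$ the skew operator $J$ has zero determinant, so $J^2=t^2$ implies $t^2=0$. This proves Result 5.

\section{Outlook}

We have determined the quantum group versions of the doubly $\kappa$-deformed Yang model which retain a quantum Lorentz sector. The passage from the Snyder model to the Yang model and its KK extensions can be summarized as follows:
\[
\begin{array}{ccccc}
\text{Snyder},\ m=1&\subset&\text{Yang},\ m=2&\subset&\text{KK Yang},\ m=2N\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
\rr_L\ \text{triangular}&&\rr_L+I\wedge Z+\xi\,X_\mu\wedge Q^\mu&&\rr'+\rr_J,\quad J^2=t^2
\end{array}
\]
For $\xi^2d\neq0$ the Lorentz sector cannot stay classical. Its deformation parameter $\qq=\exp(iz\xi\sqrt{-d}\,)$ is fixed by the phase space term and by the five parameters of the model. It is real for $\hat o(1,5)$ and $\hat o(3,3)$, has modulus one for $\hat o(2,4)$, and equals one on the surface $d=0$ which separates these cases.

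Two questions are not addressed here.
\begin{itemize}
\item[i)] For $m>2$ we did not treat degenerate $G$, and we listed the solutions of \eqref{KK} only for definite $G$ with $\delta(\h)\subset\Lambda^2\h$. For indefinite $G$ a full list would contain all triangular $r$-matrices of the noncompact internal algebra.
\item[ii)] Our Hopf $*$-algebras are formal in $z$. To obtain the spectra of coordinates and momenta one needs their Hilbert space representations at numerical values of $z$.
\end{itemize}

\end{document}
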